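\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\o}{\omega}
\renewcommand{\d}{\delta}
\renewcommand{\l}{\lambda}
\renewcommand{\L}{\Lambda}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\bs}{\breve\sigma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\fG}{{\mathfrak g}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
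\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform sharp estimates]{Uniform sharp estimates for\\
``Matrix algebras converge to the sphere''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rieffel showed, by means of strongly Leibniz seminorms, that the matrix
algebras for the multiples of a highest weight converge to the
corresponding coadjoint orbit. We determine the distance, up to a factor
depending only on the group, for all highest weights and all invariant
length functions. The upper bound comes from placing the two algebras
explicitly on one Hilbert space, so it holds for Li's nuclear distance,
and at all matrix levels simultaneously. The lower bound holds for the
distance to every ordinary compact metric space. The upper bound is one
case of a H\"older-type estimate on a compactification of the set of
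dominant weights. An example shows that the factor must depend on the
group.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section*{Introduction}

Physicists often replace the sphere, or another coadjoint orbit of a
compact semisimple Lie group, by the algebra of operators on a large
irreducible representation. Rieffel showed in \cite{R7} that these
algebras converge to the orbit for quantum Gromov--Hausdorff distance as
the highest weight runs through the multiples of a fixed weight. The
main theorem of \cite{R21} says that this convergence can be exhibited
by strongly Leibniz seminorms, as the study of vector bundles requires.
In the terminology used there, the ``proximity'' tends to $0$.

That theorem gives no rate, and it treats one ray of weights at a time.
Rieffel pointed out two further difficulties. First, for $q\times q$
matrices over the algebras, his Leibniz seminorms need constants that
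grow with $q$ (section 14 of \cite{R21}, and \cite{R29}). So they do not
estimate Wu's quantized distance, for which Wu had used seminorms that
are not Leibniz \cite{Wu}. Second, convergence for Li's stronger
``nuclear distance'' is obtained through Blanchard's subtrivialization
theorem \cite{Li,KrL}, and the problem of finding quantitative estimates
for it is raised at the end of section 2 of \cite{R25}. Our purpose is
to find the actual size of all these distances, and in doing so to
remove both difficulties.

There is related quantitative work for a fixed ray. Sharp remainder
estimates for Berezin--Toeplitz quantization are given in \cite{ChP},
and for projective spaces in \cite{ARS}. Distances between coherent
states on the fuzzy sphere are studied in \cite{DLV}. The model for our
upper bound is the theorem of Haagerup and R{\o}rdam \cite{HR} that the
rotation algebras can be placed on one Hilbert space with generators
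that are H\"older continuous of exponent $1/2$.

In Sections \ref{s1} and \ref{s2} we show how certain pairs of completely
positive maps, which we call links, produce Leibniz seminorms. The main
theorem is stated in Section \ref{s3}. In Sections \ref{s4}--\ref{s6} we
construct links by adding one fundamental weight at a time. Each step is
controlled by a gap in the spectrum of the Casimir operator, and this
gap is bounded below independently of the other coordinates of the
weight. Sections \ref{s7} and \ref{s8} prepare the lower bound, and
Section \ref{s9} completes the proof. Section \ref{s10} examines how far
the theorem can be strengthened.

Here is a more specific description. Let $G$ be a compact connected
semisimple Lie group with a continuous conjugation-invariant length
function $\ell$. Let $(U,\cH)$ be an irreducible representation with
highest weight $\l=\sum\l_j\o_j\ne0$, where the $\o_j$ are the
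fundamental weights. Let $\xi$ be a unit highest weight vector, and let
$H$ be the stabilizer of its line. Set $A=C(G/H)$ and $B=\cL(\cH)$, with
the seminorms $L$ determined by $\ell$. For the metric $\rho$ that
$\ell$ gives on $G/H$, the mean radius of a coherent state is
\[
\d(\l)=\dim(\cH)\int_G\rho(eH,xH)\,|\<U_x\xi,\xi\>|^2\,dx .
\]

\medskip\noindent
{\bf Main Theorem} (partial statement of Theorem \ref{main}). {\em
There is a constant $C$, depending only on $G$, such that
\[
C^{-1}\d(\l)\le\dist_q(A,B)\le\prox(A,B)\le\dist_{nu}(A,B)\le C\d(\l).
\]
The upper bound is realized by explicit strongly Leibniz seminorms that
have the correct quotients at every matrix level. The lower bound
remains true if $G/H$ is replaced by any compact metric space. If $\ell$
is a fixed Riemannian length function, then $\d(\l)$ is comparable to
$(\min\{\l_j:\l_j>0\})^{-1/2}$.}

\medskip
We also estimate the distance between the matrix algebras for any two
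weights. This identifies the limits of arbitrary sequences of them as
homogeneous matrix bundles over coadjoint orbits, and gives the exact
order of convergence whenever the weights converge in the natural
compactification.

Since $\d(\l)$ involves no normalization, one might hope that $C$ is an
absolute constant. We show in Proposition \ref{counter} that this is
false. We do not determine an exact leading coefficient for the
proximity, even for the sphere.

\section{Links}\label{s1}

Let $G$ be a compact group with a continuous length function $\ell$,
which for now need not be conjugation-invariant. By a {\em $G$-algebra}
we mean a unital $C^*$-algebra $B$ with a strongly continuous ergodic
action $\a$ of $G$. Actions and linear maps will be applied entry-wise
to matrices, with no change of notation. For $a\in M_q(B)$ set
\[
L(a)=\sup\{\|\a_x(a)-a\|/\ell(x):\ \ell(x)\ne0\}.
\]
This is a lower semicontinuous $*$-seminorm. It is {\em strongly
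Leibniz}, meaning that $L(1)=0$,
\[
L(ab)\le L(a)\|b\|+\|a\|L(b),\quad\text{and}\quad
L(a^{-1})\le\|a^{-1}\|^2L(a)
\]
for invertible $a$. For $q=1$ it is a $C^*$-metric in the sense of
definition 4.1 of \cite{R21}. See examples 2.5 and 4.3 there.

We recall the distances that we use. A Lip-norm $\tilde L$ on
$B\oplus B'$ is {\em admissible} if its quotients on self-adjoint
elements are the given seminorms. It defines a metric $\rho_{\tilde L}$
on states, which restricts to the given metrics on the state spaces
$S(B)$ and $S(B')$ (proposition 3.1 of \cite{R6}). The infimum of the
resulting Hausdorff distances between $S(B)$ and $S(B')$ is
$\dist_q(B,B')$. Allowing only $C^*$-metrics $\tilde L$ gives
$\prox(B,B')$. Using also the spaces of unital completely positive (ucp)
maps into all matrix algebras gives $\prox_s(B,B')$. Finally,
$\dist_{nu}(B,B')$ is the infimum, over unital embeddings of $B$ and
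$B'$ into one $C^*$-algebra, of the Hausdorff distance between their
sets $\{a=a^*:L(a)\le1\}$. By sections 5, 6 and 14 of \cite{R21},
\begin{equation}\label{chain}
\dist_q\le\prox\le\prox_s\le\dist_{nu}.
\end{equation}

For a ucp map $\Phi$ on $B$ and for $a\in M_q(B)$ we set
\[
D_\Phi(a)=\|\Phi(a^*a)-\Phi(a)^*\Phi(a)\|^{1/2}.
\]
If $\Phi=V^*\pi(\cdot)V$ is a Stinespring dilation, then
$D_\Phi(a)=\|(1-VV^*)\pi(a)V\|$. Thus $D_\Phi$ is a seminorm, dominated
by the norm. On adding and subtracting $\Phi'(\Phi(a)^*\Phi(a))$ we see
that
\begin{equation}\label{squares}
D_{\Phi'\Phi}(a)^2\le D_\Phi(a)^2+D_{\Phi'}(\Phi a)^2 .
\end{equation}

\begin{definition}
A {\em link of size $\g$} between $G$-algebras $B$ and $B'$ is a pair of
equivariant ucp maps $\Phi:B\to B'$ and $\Psi:B'\to B$ such that
\[
D_\Phi(a)\vee\|a-\Psi\Phi a\|\le\g L(a),\qquad
D_\Psi(b)\vee\|b-\Phi\Psi b\|\le\g L(b)
\]
for all $q$, all $a\in M_q(B)$ and all $b\in M_q(B')$. Here $\vee$
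denotes the maximum.
\end{definition}

Equivariant ucp maps do not increase $L$. So from \eqref{squares} and
\begin{equation}\label{telescope}
a-\Psi\Psi'\Phi'\Phi a=(a-\Psi\Phi a)+\Psi(\Phi a-\Psi'\Phi'\Phi a)
\end{equation}
we obtain:

\begin{proposition}\label{compose}
The composition of links of sizes $\g$ and $\g'$ is a link of size
$\g+\g'$.
\end{proposition}

\section{Leibniz seminorms from links}\label{s2}

The next proof combines two known devices. One is the absorption of one
representation by an infinite multiple of another, familiar from
Voiculescu's theorem \cite{Arv}. The other is the alternate extension of
representations of two algebras, as in the argument of John Phillips
presented in section 6 of \cite{R21}.

\begin{theorem}\label{embed}
Let $(\Phi,\Psi)$ be a link of size $\g$. Then there are faithful unital
representations $\pi$ of $B$ and $\pi'$ of $B'$ on the same Hilbert
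space such that, at every matrix level,
\[
\|\pi(a)-\pi'(\Phi a)\|\le6\g L(a),\qquad
\|\pi(\Psi b)-\pi'(b)\|\le6\g L(b).
\]
\end{theorem}

\begin{proof}
Choose a faithful unital representation $\pi_0$ of $B$ on $\cK_0$.
Inductively, let $\pi_{n+1}$, acting on
$\cK_{n+1}=\cK_n\oplus\cM_n$, be a Stinespring dilation of $\pi_n\Psi$
if $n$ is even, and of $\pi_n\Phi$ if $n$ is odd. Thus $\pi_n$ is a
representation of $B$ for even $n$, and of $B'$ for odd $n$. When
choosing $\pi_1$ we add a direct summand to make it faithful.

Let a superscript $\infty$ denote the direct sum of countably many
copies. Dealing out the copies alternately identifies $\cK_n^\infty$
with $\cK_n^\infty\oplus\cK_n^\infty$. Together with the identity on
$\cM_n^\infty$, this gives a unitary operator
$u_n:\cK_{n+1}^\infty\to\cK_n^\infty\oplus\cK_{n+1}^\infty$. On
$\cK=\bigoplus_{n\ge0}\cK_n^\infty$ we set
\[
\pi=\pi_0^\infty\oplus\bigoplus_{n\text{ odd}}u_n\pi_{n+1}^\infty u_n^*,
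\qquad
\pi'=\bigoplus_{n\text{ even}}u_n\pi_{n+1}^\infty u_n^* .
\]

Suppose that $L(a)\le1$ and $b=\Phi a$. Let $c_n$ be $\pi_n(a)$ or
$\pi_n(b)$, according to the parity of $n$. Let $m_n$ be the compression
of $c_{n+1}$ to $\cM_n$, and set $e_n=\|c_{n+1}-c_n\oplus m_n\|$. For
even $n$ the off-diagonal blocks of this difference have norms at most
$D_\Psi(b)$ and $D_\Psi(b^*)$, and its only other non-zero block is
$\pi_n(\Psi b-a)$. So $e_n\le2\g$. For odd $n$ the off-diagonal blocks
are bounded by $D_\Phi(a)$ and $D_\Phi(a^*)$, while $\pi_n(\Phi a-b)=0$.
So $e_n\le\g$.

Now $u_n$ intertwines $(c_n\oplus m_n)^\infty$ exactly with
$c_n^\infty\oplus(c_n\oplus m_n)^\infty$. Hence
\[
\|u_nc_{n+1}^\infty u_n^*-c_n^\infty\oplus c_{n+1}^\infty\|\le2e_n .
\]
It follows that $\bigoplus_nc_n^\infty$ is within $2\g$ of $\pi(a)$ and
within $4\g$ of $\pi'(b)$. If instead $L(b)\le1$ and $a=\Psi b$, the
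same argument applies, with the two bounds for $e_n$ interchanged.
\end{proof}

\begin{proposition}\label{leibniz}
With notation as above and $\g>0$, define $\tilde L$ on each
$M_q(B\oplus B')$ by
\[
\tilde L(a,b)=L(a)\vee L(b)\vee(6\g)^{-1}\|\pi(a)-\pi'(b)\|.
\]
For every $q$ this is a strongly Leibniz $*$-seminorm whose quotients on
$M_q(B)$ and $M_q(B')$ are the seminorms $L$. For $q=1$ it is a
$C^*$-metric. For every ucp map $\varphi:B\to M_p(\bC)$ there is a ucp
map $\psi:B'\to M_p(\bC)$ such that
\[
\|\varphi(a)-\psi(b)\|\le6\g\tilde L(a,b)
\]
at every matrix level, and conversely. Furthermore,
$\dist_{nu}(B,B')\le6\g$.
\end{proposition}

\begin{proof}
View $\cL(\cK)$ as a bimodule by using $\pi$ on the left and $\pi'$ on
the right. Then $(a,b)\mapsto\pi(a)-\pi'(b)$ is a derivation, so
$\tilde L$ is strongly Leibniz by propositions 1.2 and 2.1 of
\cite{R21}. Theorem \ref{embed} gives $\tilde L(a,\Phi a)=L(a)$ and
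$\tilde L(\Psi b,b)=L(b)$, which identifies the quotients. Thus for
$q=1$ we have a bimodule bridge, and theorem 6.2 of \cite{R21} says that
the seminorm formed from such a bridge is an admissible $C^*$-metric. To
obtain $\psi$, extend $\varphi\pi^{-1}$ to $\cL(\cK)$ by Arveson's
extension theorem, and compose with $\pi'$. The last assertion is
immediate from Theorem \ref{embed}.
\end{proof}

The explicit choice $\psi=\varphi\Psi$ also works, with $12\g$ in place
of $6\g$, because
$\|a-\Psi b\|\le\|\pi(a)-\pi'(b)\|+6\g L(b)$.

The proposition shows that Wu's quantized distance \cite{Wu} is at most
$6\g$. So is Latr\'emoli\`ere's propinquity \cite{Ltr}, as one sees by
using the identity operator as pivot. Both of these dominate a fixed
multiple of $\dist_q$, so our two-sided estimate for coadjoint orbits
will apply to them too.

\section{The set-up, and the statement of the main theorem}\label{s3}

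From now on $G$ is a compact connected semisimple Lie group. Its center
will act trivially on all of our algebras. So we can assume that $G$ is
simply connected, provided that we allow $\ell$ to vanish on a central
subgroup. We give the Lie algebra $\fG$ the negative of its Killing
form. {\em Unless we say otherwise, $C$ and $c$ denote positive
constants that depend only on $G$.} Their values may change from line to
line.

Choose a maximal torus and simple roots $\b_1,\dots,\b_r$. Let
$\o_1,\dots,\o_r$ be the fundamental weights, and let $\varrho$ be their
sum. We identify the set of dominant weights $\l=\sum\l_j\o_j$ with
$\L=\{0,1,2,\dots\}^r$. For $\l\in\L$ let $\cH^\l$ be the corresponding
irreducible representation, $d_\l$ its dimension, $\xi^\l$ a unit
highest weight vector, and $P^\l$ the projection along $\xi^\l$. All
representations of $G$ and $\fG$ are denoted by $U$. We set
$B^\l=\cL(\cH^\l)$, with the action by conjugation.

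We extend this family to the compact space
$\bar\L=\{0,1,2,\dots,\infty\}^r$. Let $\mu\in\bar\L$, let
$I=\{j:\mu_j=\infty\}$, and let $K$ be the subgroup that fixes all the
$P^{\o_j}$ for $j\in I$. It is the connected subgroup containing the
maximal torus whose simple roots are the $\b_j$ for $j\notin I$. If
$\l\in\L$ agrees with $\mu$ outside $I$, then the span $W^\l$ of
$U_K\xi^\l$ is irreducible for $K$. For $j\in I$ the inclusion
$\cH^{\l+\o_j}\subset\cH^\l\otimes\cH^{\o_j}$ gives
\begin{equation}\label{W}
W^{\l+\o_j}=W^\l\otimes\xi^{\o_j}.
\end{equation}
Since $K$ acts on $\xi^{\o_j}$ by a character, the $K$-algebra
$\cL(W^\l)$ does not depend on the choice of $\l$. We denote it by
$\cL(W)$, and set
\[
B^\mu=\{f\in C(G,\cL(W)):\ f(xy)=\a_y^{-1}(f(x))\text{ for }x\in G,\ y\in K\}.
\]
This is a $G$-algebra under left translation, with faithful tracial
state $\tau(f)=(\dim W)^{-1}\int\tr f(x)\,dx$. We write
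$\|f\|_2=\tau(f^*f)^{1/2}$. If $I$ is empty, evaluation at $e$ recovers
$\cL(\cH^\mu)$.

For $0\ne\l\in\L$ let $\l^\infty$ be obtained by replacing each non-zero
coordinate of $\l$ by $\infty$. For $\mu=\l^\infty$ the space $W$ is a
line, and $K$ is the stabilizer $H$ of $P^\l$. Thus
$A^\l=B^{\l^\infty}$ is the algebra $C(G/H)$ of \cite{R21}.

Let $\fG_j$ be the simple ideal of $\fG$ to which $\b_j$ belongs, and
let $G_j$ be the corresponding factor of $G$. Set
\[
\ell_j(t)=\max\{\ell(\exp X):X\in\fG_j,\ |X|\le t\}.
\]
This function is non-decreasing, is positive for $t>0$, and tends to $0$
with $t$. From the subadditivity of $\ell$ we have
\begin{equation}\label{subadd}
\ell_j(t)\le(2t/u)\,\ell_j(u)\qquad\text{for }0<u\le t.
\end{equation}
For $\l,\mu\in\bar\L$ we set, with $1/\infty=0$,
\[
\D(\l,\mu)=\max_j\ \ell_j\Big(\Big|\frac1{\l_j+1}-\frac1{\mu_j+1}\Big|^{1/2}\Big).
\]
For $0\ne\l\in\L$ we abbreviate
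\[
\D(\l)=\D(\l,\l^\infty)=\max\{\ell_j((\l_j+1)^{-1/2}):\l_j>0\}.
\]

\begin{theorem}\label{main}
There is a constant $C$, depending only on $G$, such that the following
hold for every continuous length function $\ell$.
\begin{itemize}
\item[a)] For all $\l,\mu\in\bar\L$ there is a link of size
$C\D(\l,\mu)$ between $B^\l$ and $B^\mu$. Thus Proposition \ref{leibniz}
applies when $\l\ne\mu$, and
\[
\dist_{nu}(B^\l,B^\mu)\le C\D(\l,\mu).
\]
\item[b)] If $\ell$ is conjugation-invariant and $0\ne\l\in\L$, then for
every compact metric space $Y$,
\[
\dist_q(C(Y),B^\l)\ge C^{-1}\D(\l).
\]
\item[c)] Under the hypotheses of b), each of $\dist_q$, $\prox$,
$\prox_s$ and $\dist_{nu}$, evaluated on $(A^\l,B^\l)$, lies between
$C^{-1}\D(\l)$ and $C\D(\l)$. So does $\d(\l)$.
\end{itemize}
\end{theorem}

For a Riemannian length function, $\ell_j(t)$ is comparable to $t$ on
$[0,1]$. Part a) then says that $B^\l$ is H\"older continuous of
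exponent $1/2$ in the parameters $1/(\l_j+1)$. For any $\ell$, part a)
and the compactness of $\bar\L$ show that every sequence of the matrix
algebras has a subsequence that converges to some $B^\mu$.

\section{Adding one fundamental weight}\label{s4}

Fix $j$. For a smooth element $a$ of a $G$-algebra, or a matrix of such
elements, set
\[
L'(a)=\sup_X\|\a_X(a)\|,\qquad L''(a)=L'(a)+\sup_XL'(\a_X(a)),
\]
where $X$ runs over the unit ball of $\fG_j$. Equivariant ucp maps do
not increase these seminorms.

Let $\l\in\L$, and write $\o=\o_j$, $E=\cH^\o$ and $n=\l_j+1$. Let
$V:\cH^{\l+\o}\to\cH^\l\otimes E$ be the equivariant isometry that sends
$\xi^{\l+\o}$ to $\xi^\l\otimes\xi^\o$. Choose an orthonormal basis
$\{e_k\}$ of $E$ with $e_1=\xi^\o$, and write
$V\eta=\sum V_k\eta\otimes e_k$. By Schur's lemma
$\sum V_kV_k^*=d_{\l+\o}/d_\l$. Consequently
\[
V'\zeta=(d_\l/d_{\l+\o})^{1/2}\sum V_k^*\zeta\otimes\bar e_k
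\]
defines an equivariant isometry $V':\cH^\l\to\cH^{\l+\o}\otimes\bar E$.
We define $\Phi:B^\l\to B^{\l+\o}$ and $\Psi:B^{\l+\o}\to B^\l$ by
\begin{align*}
\Phi(a)&=V^*(a\otimes1)V=\sum V_k^*aV_k,\\
\Psi(b)&=V'^*(b\otimes1)V'=(d_\l/d_{\l+\o})\sum V_kbV_k^*.
\end{align*}
These are equivariant ucp maps, adjoint to each other for the tracial
states. Maps of this kind along a ray were used by Hawkins \cite{Hwk};
see also \cite{BGN}.

We treat the two maps together. Let $(\cH,F,\cH')$ be either
$(\cH^\l,E,\cH^{\l+\o})$ or $(\cH^{\l+\o},\bar E,\cH^\l)$. Then $\cH'$
occurs exactly once in $\cH\otimes F$. Let $\Pi$ be the projection onto
it, with entries $\Pi_{kl}\in\cL(\cH)$ for the chosen basis. Its partial
trace is
\[
\tr_F\Pi=\theta\,1,\qquad\theta=\dim\cH'/\dim\cH.
\]
We have $\theta\ge1/d_\o$, since $\cH$ occurs in $\cH'\otimes\bar F$.
The composition $\Psi\Phi$ in the first case, and $\Phi\Psi$ in the
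second, is
\[
\Theta(a)=\theta^{-1}\tr_F(\Pi(a\otimes1)\Pi).
\]
Set $h(a)=(1-\Pi)(a\otimes1)\Pi$, so that $\|h(a)\|$ is $D_\Phi(a)$ or
$D_\Psi(a)$ respectively.

\begin{lemma}\label{step}
In both cases, for every $q$ and every $a\in M_q(\cL(\cH))$,
\begin{gather}
\|h(a)\|\le Cn^{-1}L'(a),\qquad\|[\Pi_{kl},a]\|\le Cn^{-1}L'(a),
\label{first}\\
\|a-\Theta(a)\|\le Cn^{-2}L''(a).\label{second}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Omega$ be the Casimir operator on $\cH\otimes F$. On a summand of
highest weight $\nu$ it acts as $|\nu+\varrho|^2-|\varrho|^2$, and each
such $\nu$ is the highest weight of $\cH$ plus a weight of $F$. A weight
of $E$ other than $\o$ has the form $\o-\b$, where $\b$ is a sum of
simple roots that includes $\b_j$. Moreover $|\o-\b|\le|\o|$. So the
eigenvalue of $\Omega$ on $\cH'$ differs from its eigenvalue on any
other summand by
\begin{align*}
|\l+\varrho+\o|^2-|\l+\varrho+\o-\b|^2
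&=2\<\l+\varrho,\b\>+|\o|^2-|\o-\b|^2,\\
\text{or}\qquad|\l+\varrho+\b|^2-|\l+\varrho|^2
&=2\<\l+\varrho,\b\>+|\b|^2,
\end{align*}
according to the case. Both numbers are at least
$2\<\l+\varrho,\b_j\>=n|\b_j|^2$.

The simple ideals other than $\fG_j$ act trivially on $F$. So up to an
additive scalar $\Omega$ is $-2\sum U_{X_p}\otimes U_{X_p}$, where
$\{X_p\}$ is an orthonormal basis of $\fG_j$. There are only finitely
many possibilities for $F$, and hence
$\|[\Omega,a\otimes1]\|\le CL'(a)$. If $\Omega_0$ is the eigenvalue on
$\cH'$, then
\[
(\Omega-\Omega_0)h(a)=(1-\Pi)[\Omega,a\otimes1]\Pi .
\]
This gives the first inequality in \eqref{first}. The second follows
because $[\Pi,a\otimes1]=h(a^*)^*-h(a)$.

Write $h=h(a)$. Since $h=h\Pi-\Pi h$, we have
\[
a-\Theta(a)=\theta^{-1}\tr_Fh=\theta^{-1}\sum_{k,l}[h_{kl},\Pi_{lk}].
\]
By \eqref{first} the norm of this is at most
$Cn^{-1}\max_{k,l}L'(h_{kl})$. Because $\Pi$ commutes with
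$U_X\otimes1+1\otimes U_X$, we have
\[
[U_X\otimes1,h(a)]=h(\a_X(a))-[1\otimes U_X,h(a)].
\]
So \eqref{first} also gives $L'(h_{kl})\le Cn^{-1}L''(a)$, and
\eqref{second} follows.
\end{proof}

\section{Links between matrix algebras}\label{s5}

To pass from derivatives to a general length function we use smoothing.
For $0<t\le1$, rescaling a bump function in exponential coordinates
gives a smooth probability density $\varphi_t$ on $G_j$, supported in
$\{\exp X:|X|\le t\}$. Its first and second derivatives along unit
right-invariant vector fields have $L^1$-norms at most $C/t$ and
$C/t^2$. Set $a_t=\int\varphi_t(x)\a_x(a)\,dx$. The derivatives of $a_t$
are obtained by differentiating $\varphi_t$. Those derivatives have
integral $0$, so in the resulting integrals $\a_x(a)$ can be replaced by
$\a_x(a)-a$. Therefore
\begin{equation}\label{smooth}
\|a-a_t\|+tL'(a_t)+t^2L''(a_t)\le C\ell_j(t)L(a).
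\end{equation}

\begin{proposition}\label{finite}
Let $\l,\mu\in\L$ with $\l_j\le\mu_j$ for all $j$. Then composing the
maps of Section \ref{s4}, one coordinate after another, gives a link of
size $C\D(\l,\mu)$ between $B^\l$ and $B^\mu$.
\end{proposition}

\begin{proof}
By Proposition \ref{compose} we can assume that $\l$ and $\mu$ differ
only in the $j$-th coordinate. Define $t\in(0,1]$ by
$t^2=(\l_j+1)^{-1}-(\mu_j+1)^{-1}$. Then
\[
\sum_{n=\l_j+1}^{\mu_j}n^{-2}\le
\sum_{n=\l_j+1}^{\mu_j}\frac2{n(n+1)}=2t^2 .
\]
Let $\Phi$ and $\Psi$ now denote the composed maps. From Lemma
\ref{step}, together with \eqref{squares} and \eqref{telescope}, we get
\[
D_\Phi(a)\le CtL'(a),\qquad\|a-\Psi\Phi a\|\le Ct^2L''(a).
\]
Both left sides are seminorms dominated by twice the norm. On writing
$a=a_t+(a-a_t)$ and using \eqref{smooth}, we find that both are at most
$C\ell_j(t)L(a)$. The same argument applies with $\Phi$ and $\Psi$
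interchanged.
\end{proof}

\section{Berezin symbols and infinite weights}\label{s6}

Let $\mu\in\bar\L$, with $I$, $K$ and $W$ as in Section \ref{s3}, and
let $\l\in\L$ agree with $\mu$ outside $I$. Let $Q$ be the projection of
$\cH^\l$ onto $W^\l$, and identify $\cL(W)$ with $QB^\l Q$. Define
$\s:B^\l\to B^\mu$ and $\bs:B^\mu\to B^\l$ by
\[
(\s T)(x)=Q\a_x^{-1}(T)Q,\qquad
\bs f=\frac{d_\l}{\dim W}\int_GU_xf(x)U_x^*\,dx .
\]
They are equivariant ucp maps, adjoint to each other for the tracial
states. For $\mu=\l^\infty$ they are the Berezin symbol maps of
\cite{R21}. Theorem 3.1 of \cite{R7} says that $T$ is determined by the
function $x\mapsto\tr(T\a_x(P^\l))$. This function is a matrix entry of
$\s T$, and so $\s$ is injective.

\begin{proposition}\label{infinite}
The pair $(\s,\bs)$ is a link of size $C\D(\l,\mu)$.
\end{proposition}

\begin{proof}
Set $\l(N)=\l+N\sum_{j\in I}\o_j$, and let $\s_N$ and $\bs_N$ be the
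above maps for $\l(N)$. Proposition \ref{finite} gives links
$(\Phi_N,\Psi_N)$ between $B^\l$ and $B^{\l(N)}$, all of size
$\g=C\D(\l,\mu)$. From \eqref{W} and equivariance, and then by taking
adjoints, we have
\begin{equation}\label{factor}
\s=\s_N\Phi_N,\qquad\bs=\Psi_N\bs_N .
\end{equation}
All of these maps preserve $\tau$, and so they are contractions for
$\|\cdot\|_2$.

We first show that $\|f-\s_N\bs_Nf\|_2\to0$ for each $f\in B^\mu$. Let
$p(x)=\prod_{j\in I}|\<U_x\xi^{\o_j},\xi^{\o_j}\>|^2$. By \eqref{W},
\[
(\s_N\bs_Nf)(e)=\frac{d_{\l(N)}}{\dim W}\int_Gp(x)^N\,QU_xf(x)U_x^*Q\,dx ,
\]
where $U$ and $Q$ are those for $\l$. We have $p\le1$, with equality
exactly on $K$. On $K$ the continuous function $QU_xf(x)U_x^*Q$ equals
$f(e)$. So the integral, divided by $\int p^N$, converges to $f(e)$. The
case $f=1$ shows that $(d_{\l(N)}/\dim W)\int p^N\to1$. By equivariance
it follows that $\s_N\bs_Nf\to f$ pointwise and boundedly, hence for
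$\|\cdot\|_2$.

Next let $T\in B^\l$, and set $T_N=\Phi_NT$. We claim that
$\|T_N-\bs_N\s_NT_N\|_2\to0$. Here we adapt an argument of Sain, given
in section 11 of \cite{R21}. Let $\cS$ be the finite set of irreducible
representations that occur in $B^\l$, and restrict $\s_N$ and $\bs_N$ to
the sums of the isotypic components for $\cS$. For $B^\mu$ this sum is
finite-dimensional, so the eigenvalues of $\s_N\bs_N$ on it tend to $1$.
Since $\s_N$ is injective, every eigenvalue of the self-adjoint operator
$\bs_N\s_N$ is an eigenvalue of $\s_N\bs_N$. The claim follows.

Both limits hold also for matrices, entry by entry. Now let $T$ and $f$
be $q\times q$ matrices with $L(T)\le1$ and $L(f)\le1$. Write
$f_N=\bs_Nf$ and $|a|^2=a^*a$. By \eqref{factor},
\begin{align*}
T-\bs\s T&=\big(T-\Psi_N\Phi_NT\big)+\Psi_N\big(T_N-\bs_N\s_NT_N\big),\\
f-\s\bs f&=\s_N\big(f_N-\Phi_N\Psi_Nf_N\big)+\big(f-\s_Nf_N\big),\\
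\s|T|^2-|\s T|^2&=\s_N\big(\Phi_N|T|^2-|T_N|^2\big)
 +\big(\s_N|T_N|^2-|\s_NT_N|^2\big),\\
\bs|f|^2-|\bs f|^2&=\big(\Psi_N|f_N|^2-|\Psi_Nf_N|^2\big)
 +\Psi_N\big(\bs_N|f|^2-|f_N|^2\big).
\end{align*}
The first summands on the right have norms at most $\g$, $\g$, $\g^2$
and $\g^2$. The second summands tend to $0$ in $L^1(\tau)$. For the
first two lines we have just shown this. In the last two lines the
second summands are positive, and their traces are
\[
\tau\big(T_N^*(T_N-\bs_N\s_NT_N)\big)\quad\text{and}\quad
\tau\big(f^*(f-\s_Nf_N)\big),
\]
which tend to $0$. The left sides do not depend on $N$, and the
$C^*$-norm is lower semicontinuous for the $L^1$-norm of a faithful
trace. So the left sides satisfy the same four bounds.
\end{proof}

This also removes the dependence on $q$ for the seminorms actually used
in section 14 of \cite{R21}. They are built from
$N(f,T)=\sup_x\|\a_x(P^\l)(f(x)-T)\|$ on $M_q(A^\l\oplus B^\l)$. Now
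$N(\s T,T)=D_\s(T^*)\le\g L(T)$, and consequently
$N(f,\bs f)\le2\g L(f)$. So the single bridge constant $2\g$ gives the
correct quotients for all $q$.

\section{The distance to commutative algebras}\label{s7}

The definition of $\dist_q$ makes no reference to products.
Nevertheless, closeness to a commutative algebra forces commutators to
be small in the mean.

\begin{proposition}\label{commutative}
Let $Y$ be a compact metric space, and suppose that $\l\in\L$ and
$\dist_q(C(Y),B^\l)<\e$. If $a,b\in B^\l$ are self-adjoint contractions
with $L(a)\vee L(b)\le R$, where $R>0$, then
\[
\|[a,b]\|_2^2\le328\,\e R .
\]
\end{proposition}

\begin{proof}
We can assume that $4\e R\le1$, since the left side is at most $4$.
Choose an admissible $\tilde L$ for which the state spaces are at
Hausdorff distance less than $\e$. Choose a finitely supported
probability measure $m$ on $Y$ within $\e$ of $\tau$. For each $y\in Y$
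choose a state $\nu_y$ of $B^\l$ within $\e$ of the point mass at $y$.
By the convexity of $\rho_{\tilde L}$, the state $\int\nu_y\,dm$ is
within $2\e$ of $\tau$.

Let $T\in B^\l$ be a self-adjoint contraction with $L(T)\le R'$, where
$R'$ is $R$ or $2R$. We claim that
\begin{equation}\label{dispersion}
\tau(T^2)\le\int\nu_y(T)^2\,dm(y)+26\,\e R'.
\end{equation}
Choose a real $f\in C(Y)$ with $\tilde L(f,T)\le2R'$, and set
$\eta=2\e R'\le1$. Then $|f(y)-\nu_y(T)|\le\eta$ for all $y$. Thus
$\|f\|\le2$ and $f(y)^2\le\nu_y(T)^2+3\eta$, and $f^2$ has Lipschitz
constant at most $8R'$.

Take an orthonormal basis of eigenvectors of $T$, with eigenvalues
$t_k$, and choose probability measures $m_k$ within $\e$ of the
corresponding vector states. Then $|t_k-m_k(f)|\le\eta$, so
\[
t_k^2\le m_k(f)^2+2\eta\le m_k(f^2)+2\eta .
\]
The average of the $m_k$ is within $\e$ of $\tau$, and so within $2\e$
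of $m$. Hence $\tau(T^2)\le m(f^2)+8\eta+2\eta$, and
\eqref{dispersion} follows.

Write $\Var_y(T)=\nu_y(T^2)-\nu_y(T)^2$. Since $L(a^2)\le2R$, we have
$\int\nu_y(a^2)\,dm\le\tau(a^2)+4\e R$. So \eqref{dispersion} gives
$\int\Var_y(a)\,dm\le30\e R$, and likewise for $b$. Let $z=i[a,b]/2$,
which is a self-adjoint contraction with $L(z)\le2R$. The uncertainty
inequality gives
\[
\nu_y(z)^2\le|\nu_y(z)|\le\tfrac12(\Var_y(a)+\Var_y(b)).
\]
Applying \eqref{dispersion} to $z$, we get
$\tau(z^2)\le30\e R+52\e R$, as needed.
\end{proof}

\section{Lipschitz elements that do not commute}\label{s8}

We now produce elements to which Proposition \ref{commutative} can be
applied. They must detect one coordinate $\l_j$, however large the
others may be. We fix $j$ and use the notation of Section \ref{s4}.

\begin{lemma}\label{pair}
Let $\l\in\L$ with $\l_j\ge1$, and set $n=\l_j+1$. There are
self-adjoint contractions $a,b\in B^\l$, fixed by the simple factors
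other than $G_j$, such that
\[
L'(a)\vee L'(b)\le C\sqrt n,\qquad\|[a,b]\|_2\ge c,
\]
and such that $\|[a,T]\|\le Cn^{-1/2}L'(T)$ for all $T\in B^\l$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection of $\cH^\l\otimes E$ onto $\cH^{\l+\o}$. Its
entries are fixed by the other simple factors. Since
$[U_X\otimes1,\Pi]=-[1\otimes U_X,\Pi]$, they satisfy
$L''(\Pi_{kl})\le C$.

Let $\Pi^t$ be the operator on $\cH^\l\otimes\bar E$ whose $(k,l)$-entry
is $\Pi_{lk}$. By Schur's lemma,
\[
\Pi=d_{\l+\o}\int\a_x(P^\l)\otimes\a_x(P^\o)\,dx .
\]
So $\Pi^t$ is $d_{\l+\o}$ times the average over $G$ of the projection
along $\xi^\l\otimes\bar e_1$. In particular it commutes with $G$.
Because $\l_j\ge1$, Section \ref{s4} applied to $\l-\o$ gives an
isometry $V':\cH^{\l-\o}\to\cH^\l\otimes\bar E$. Its range is a summand
of multiplicity one, and
\[
V'^*(\xi^\l\otimes\bar e_1)=(d_{\l-\o}/d_\l)^{1/2}\xi^{\l-\o}.
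\]
It follows that on this range $\Pi^t$ acts as the scalar
$d_{\l+\o}/d_\l$. By the Weyl dimension formula,
\[
\frac{d_{\l+\o}}{d_\l}
=\prod_{\b>0}\Big(1+\frac{\<\o,\b\>}{\<\l+\varrho,\b\>}\Big)\ge1+\frac1n,
\]
as we see by keeping only the factor for $\b_j$. The range of $V'$ has
relative dimension $d_{\l-\o}/(d_\l d_\o)\ge d_\o^{-2}$. Thus
$\|(\Pi^t)^2-\Pi^t\|_2\ge c/n$.

On the other hand, since $\Pi^2=\Pi$, the $(k,l)$-entry of
$(\Pi^t)^2-\Pi^t$ is $\sum_m[\Pi_{mk},\Pi_{lm}]$. So among the real and
imaginary parts of the entries of $\Pi$ there are two, say $x$ and $y$,
whose commutator $z=[x,y]$ satisfies $\|z\|_2\ge c/n$. By
\eqref{first},
\begin{equation}\label{central}
\|[x,T]\|\vee\|[y,T]\|\le Cn^{-1}L'(T)\qquad\text{for }T\in B^\l.
\end{equation}
Taking $T$ to be $y$, $\a_X(x)$ and $\a_X(y)$, we find that
$\|z\|\vee L'(z)\le C/n$. Taking $T=z$ then gives
$\|[x,z]\|\vee\|[y,z]\|\le C/n^2$.

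For $t>0$ set $u=e^{itx}$, $v=e^{ity}$ and $p=uyu^*-y$. Then
$\|p\|\le Ct/n$, and $\|p-itz\|\le Ct^2/n^2$ by Taylor's formula. So for
$0\le s\le t$ the operator $p_s=e^{-isy}pe^{isy}$ also satisfies
$\|p_s-itz\|\le Ct^2/n^2$. The unitary operators
$w(s)=e^{-isy}e^{is(y+p)}$ satisfy $w'(s)=ip_sw(s)$, so that
$\|w(s)-1\|\le t\|p\|$. Integrating the differential equation, we obtain
\[
\|w(t)-1+t^2z\|\le C(t^3+t^4)/n^2 .
\]
But $w(t)-1=v^*[u,v]u^*$. So for $t=\kappa\sqrt n$ with $0<\kappa\le1$
we have
\[
\|[u,v]\|_2\ge c\kappa^2-C\kappa^3 .
\]
Fix $\kappa$, depending only on $G$, so that the right side is positive.
We have $L'(u)\vee L'(v)\le Ct$, and $\|[u,T]\|\le Ctn^{-1}L'(T)$ by
\eqref{central}. Thus a suitable choice of the real or imaginary part of
$u$, and of $v$, gives $a$ and $b$.
\end{proof}

To convert $L'$ into $L$ we need the invariance of $\ell$. The point is
that boundedly many conjugates of an element and its inverse fill out a
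ball of comparable radius. Facts of this kind are known (see \cite{NS}),
and we include a proof of what we need.

\begin{lemma}\label{convert}
Assume that $\ell$ is conjugation-invariant. Let $a$ be a smooth
contraction in some $B^\mu$ that is fixed by the simple factors other
than $G_j$. Then for $0<t\le1$,
\[
L(a)\le C(1+tL'(a))/\ell_j(t).
\]
\end{lemma}

\begin{proof}
Let $x\in G$, and let $u$ be the Riemannian distance from its
$G_j$-component to the center of $G_j$. Then
\[
\|\a_x(a)-a\|\le\min\{2,uL'(a)\}\le2(1+tL'(a))\min\{1,u/t\}.
\]
By \eqref{subadd} we have $\min\{1,u/t\}\ell_j(t)\le2\ell_j(u)$. So it
suffices to show that $\ell_j(u)\le C\ell(x)$.

We can assume that $x$ is in the maximal torus. The simple roots of
$G_j$, viewed as characters, identify the maximal torus of $G_j$ modulo
the center with a product of circles. So one of them takes at $x$ a
value $e^{i\vartheta}$ with $cu\le|\vartheta|\le\pi$. Let
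$\iota:SU(2)\to G_j$ be the homomorphism for this root, and let
$k(s)=\operatorname{diag}(e^{is},e^{-is})$. For $y\in SU(2)$ we have
\[
x\,\iota(y)\,x^{-1}\iota(y)^{-1}
=\iota\big(k(\vartheta/2)\,y\,k(-\vartheta/2)\,y^{-1}\big),
\]
and the left side has length at most $2\ell(x)$. The commutators in
$SU(2)$ that appear here form a connected set, which contains both the
identity and $k(\vartheta)$. By continuity of the trace, this set meets
the conjugacy class of $k(s)$ whenever $|s|\le|\vartheta|$. For these
$s$ we thus have $\ell(\iota(k(s)))\le2\ell(x)$.

Since $\fG_j$ is simple, the Weyl conjugates of the generator of
$\iota\circ k$ span its Cartan subalgebra. So if $X\in\fG_j$ and
$|X|\le c|\vartheta|$, then $\exp X$ is a product of at most $r$
conjugates of such elements $\iota(k(s))$. Hence
$\ell_j(c|\vartheta|)\le2r\ell(x)$, and \eqref{subadd} completes the
proof.
\end{proof}

\section{The proof of the main theorem}\label{s9}

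For part a) we can assume that $\l\ne\mu$, so that $\D(\l,\mu)>0$.
Define $\nu\in\L$ by $\nu_j=\min\{\l_j,\mu_j\}$ whenever this is finite.
For the remaining $j$ choose $\nu_j$ so large that
$\ell_j((\nu_j+1)^{-1/2})\le\D(\l,\mu)$. Let $\l'$ and $\mu'$ be
obtained from $\l$ and $\mu$ by replacing their infinite coordinates by
those of $\nu$. For consecutive terms of
\[
\l,\quad\l',\quad\nu,\quad\mu',\quad\mu
\]
the value of $\D$ is at most $\D(\l,\mu)$. Proposition \ref{infinite}
applies to the two outer pairs, and Proposition \ref{finite} to the two
inner pairs. Propositions \ref{compose} and \ref{leibniz} now give a).

For part b) choose $j$ with $\l_j\ge1$ such that
$\D(\l)=\ell_j(n^{-1/2})$, where $n=\l_j+1$. By Lemma \ref{convert}, the
elements $a$ and $b$ of Lemma \ref{pair} satisfy
$L(a)\vee L(b)\le C/\D(\l)$. If $\dist_q(C(Y),B^\l)<\e$, then
Proposition \ref{commutative} gives $c\le C\e/\D(\l)$. This proves b).

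The seminorm $L$ on $A^\l$ is the Lipschitz seminorm for the quotient
metric $\rho$ on $G/H$. So the assertion in c) about the four distances
follows from a), b) and \eqref{chain}.

It remains to consider $\d(\l)$. For $f\in A^\l$ we have
\[
(\s\bs f)(e)=d_\l\int f(x)\,|\<U_x\xi^\l,\xi^\l\>|^2dx .
\]
Thus $|f(e)-(\s\bs f)(e)|\le\d(\l)L(f)$, with equality for
$f=\rho(eH,\cdot)$, for which $L(f)=1$. Proposition \ref{infinite}
therefore gives $\d(\l)\le C\D(\l)$.

For the reverse inequality take $j$ and $n$ as above, set
$g(x)=|\<U_x\xi^{\o_j},\xi^{\o_j}\>|^2$, and let $f=g^n\in A^\l$. Then
$f(e)=1$. The orthogonality relations and the dimension formula give
\[
(\s\bs f)(e)=d_\l/d_{\l+n\o_j}\le1/2 .
\]
The function $1-g$ is non-negative and has bounded second derivatives,
so its first derivatives are bounded by $C(1-g)^{1/2}$. Hence
\[
L'(f)\le Cn\sup_{0\le s\le1}s^{n-1}(1-s)^{1/2}\le C\sqrt n .
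\]
By Lemma \ref{convert} we have $L(f)\le C/\D(\l)$, and so
$1/2\le C\d(\l)/\D(\l)$. This completes the proof of Theorem
\ref{main}. \qed

\section{Further sharpness, and the dependence on the group}\label{s10}

The estimate in part a) of Theorem \ref{main} can not be reversed for
all pairs. For example, for $SU(3)$ the weights $(\infty,0)$ and
$(0,\infty)$ give isomorphic $G$-algebras. But it does give the true
order of convergence to every one of the limits, commutative or not.

\begin{proposition}
Let $\ell$ be conjugation-invariant, and let $\mu\in\bar\L\setminus\L$.
There is a $c_{\mu,\ell}>0$ such that
$\prox(B^\l,B^\mu)\ge c_{\mu,\ell}\,\D(\l,\mu)$ for all $\l\in\L$
sufficiently near $\mu$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $\mu$ and $\ell$. Fix one symbol
map $\s$ into $B^\mu$ as in Section \ref{s6}, and let $f_1,\dots,f_p$ be
the images of a self-adjoint basis of its domain. For $S\in\cL(W)$ and
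$x\in G$ we have $S=(\s\a_x(S))(x)$. So $S$ is a linear combination of
the $f_k(x)$ with coefficients bounded by $C\|S\|$. Consequently
\begin{equation}\label{span}
\|[g,g']\|\le C\|g'\|\max_k\|[g,f_k]\|\qquad\text{for }g,g'\in B^\mu .
\end{equation}

For $\l$ near $\mu$ the number $\D=\D(\l,\mu)$ is at most $1$, and it
equals $\ell_j((\l_j+1)^{-1/2})$ for some $j$ with $\l_j\ge1$. Take $a$
and $b$ from Lemma \ref{pair}, so that $L(a)\vee L(b)\le C/\D$. The last
assertion of that lemma, together with \eqref{smooth}, gives
$\|[a,T]\|\le C\D L(T)$ for $T\in B^\l$.

Suppose that $\prox(B^\l,B^\mu)<\e\le\D$, as exhibited by a $C^*$-metric
$\tilde L$. By comparing states we see that
\begin{equation}\label{norms}
\big|\,\|T\|-\|f\|\,\big|\le\e\tilde L(T,f)
\end{equation}
for all self-adjoint pairs $(T,f)$. Choose self-adjoint $g$, $g'$ and
$T_k$ such that $\tilde L(a,g)\vee\tilde L(b,g')\le C/\D$ and
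$\tilde L(T_k,f_k)\le C$. Their norms are at most $C$ by \eqref{norms}.
We now apply \eqref{norms} to $i$ times commutators, using the Leibniz
inequality. This gives first
\[
\|[g,f_k]\|\le\|[a,T_k]\|+C\e/\D\le C(\D+\e/\D),
\]
and then, by \eqref{span},
\[
c\le\|[a,b]\|\le\|[g,g']\|+C\e/\D\le C(\D+\e/\D).
\]
When $\D$ is small enough this bounds $\e/\D$ from below.
\end{proof}

For the sphere the estimate is sharp for every pair of weights.

\begin{proposition}
Let $G=SU(2)$ with its Riemannian length function. Then for all integers
$0\le m<n$,
\[
c\Big(\frac1{m+1}-\frac1{n+1}\Big)^{1/2}\le\dist_{nu}(B^m,B^n)
\le C\Big(\frac1{m+1}-\frac1{n+1}\Big)^{1/2}.
\]
\end{proposition}

\begin{proof}
Only the lower bound remains to be shown. Suppose that $B^m$ and $B^n$
lie unitally in one $C^*$-algebra, with their self-adjoint Lipschitz
balls at Hausdorff distance less than $\e$. By Arveson's theorem there
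is a ucp map $\Phi$ from that algebra to $B^m$ that is the identity on
$B^m$. The seminorm $D_\Phi$ vanishes on $B^m$, and so
$D_\Phi(a)\le\e L(a)$ for self-adjoint $a\in B^n$.

Let $\Pi\in M_2(B^n)$ be the projection onto $\cH^{n+1}$, and set
$p=\Phi(\Pi)$. The entries of $\Pi$ satisfy $L(\Pi_{kl})\le C$, so that
$\|p-p^2\|=D_\Phi(\Pi)^2\le C\e^2$. Thus each of the $2(m+1)$
eigenvalues of $p$ is within $C\e^2$ of $0$ or $1$. But
$\Pi_{11}+\Pi_{22}=(n+2)/(n+1)$. So the trace of $p$ is $m+1+s$, where
$s=(m+1)/(n+1)$. It follows that $s(1-s)\le C(m+1)\e^2$, that is,
\[
s\Big(\frac1{m+1}-\frac1{n+1}\Big)\le C\e^2 .
\]
This suffices when $s$ is bounded away from $0$. For small $s$ we use
Theorem \ref{main} and the triangle inequality for $\dist_q$ through
$C(S^2)$, which give
\[
\dist_q(B^m,B^n)\ge(c-C\sqrt s\,)(m+1)^{-1/2}.
\]
(For $m=0$ we use here that $\dist_q(\bC,C(S^2))>0$.)
\end{proof}

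Finally we show that no absolute constant can serve in the Main Theorem
of the Introduction. In fact the distance is not even bounded by an
absolute multiple of the diameter of the orbit.

\begin{proposition}\label{counter}
Let $G=SU(m)$, let $\ell$ be the Riemannian length function for the
Hilbert--Schmidt norm $\|\cdot\|_{HS}$ on $\fG$, and let $\l=m\o_1$.
Then $\d(\l)\le\pi/\sqrt2$, but
\[
\dist_q(A^\l,B^\l)\ge\frac{\log m-2\pi}{4\sqrt2}.
\]
\end{proposition}

\begin{proof}
Here $G/H$ is the space of lines in $\bC^m$. Any line can be moved to
any other by a plane rotation through an angle at most $\pi/2$. So
$G/H$, and hence $S(A^\l)$, has diameter at most $\pi/\sqrt2$. This
bounds $\d(\l)$.

The space $\cH^\l$ is the $m$-th symmetric power of $\bC^m$. It has the
usual orthonormal basis indexed by the tuples
$\mathbf n=(n_1,\dots,n_m)$ of non-negative integers with sum $m$. For
this basis, apart from diagonal terms,
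\[
(U_X\psi)(\mathbf n)=\sum_{k\ne l}X_{kl}\sqrt{n_k(n_l+1)}\
\psi(\mathbf n-\mathbf e_k+\mathbf e_l).
\]
For $0\le p\le m-1$ let $Q_p$ be the projection onto the span of the
tuples with exactly $p$ zeros. Then $Q_pU_XQ_{p'}=0$ if $|p-p'|>1$.

If $\mathbf n$ has $p$ zeros, then $\mathbf n-\mathbf e_k+\mathbf e_l$
has $p-1$ zeros exactly when $n_l=0$ and $n_k\ge2$. We have
$\sum_{n_k\ge1}(n_k-1)=p$, so that $\sum_{n_k\ge2}n_k\le2p$. Thus the
sum of $n_k(n_l+1)$ over these pairs $(k,l)$ is at most $2p^2$. By the
Cauchy--Schwarz inequality,
\[
|(Q_pU_XQ_{p-1}\psi)(\mathbf n)|^2\le
2p^2\sum_{k\ne l}|X_{kl}|^2\,|\psi(\mathbf n-\mathbf e_k+\mathbf e_l)|^2,
\]
where $\psi$ is taken to be $0$ on tuples with a negative entry. Summing
over $\mathbf n$ gives $\|Q_pU_XQ_{p-1}\|\le\sqrt2\,p\,\|X\|_{HS}$.

Now let $T=\sum_{p\ge1}(1+\frac12+\dots+\frac1p)Q_p$. Then
\[
[T,U_X]=\sum_{p\ge1}p^{-1}Q_pU_XQ_{p-1}-\sum_{p\ge1}p^{-1}Q_{p-1}U_XQ_p .
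\]
In each sum the terms have mutually orthogonal ranges and mutually
orthogonal supports. So each sum has norm at most $\sqrt2\,\|X\|_{HS}$,
and $L(T)\le2\sqrt2$. The smallest eigenvalue of $T$ is $0$, and the
largest is at least $\log m$. Thus $S(B^\l)$ has diameter at least
$(\log m)/(2\sqrt2)$. The diameters of the two state spaces differ by at
most $2\dist_q(A^\l,B^\l)$, and this gives the stated inequality.
\end{proof}

\end{document}
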